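# Steady driving removes several slow modes at once: A higher-order isothermal Mpemba effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system can return to equilibrium exponentially faster after strong driving than after weak driving. This isothermal Mpemba effect is known for one particle on a ring, where one force cancels one relaxation mode. We show that $m$ driving parameters can cancel the $m$ slowest modes simultaneously. The result covers overdamped dynamics in any dimension, with or without interactions, driven by constant forces, by torques, or by one arbitrary incompressible flow. It follows from a parity law and requires two explicit non-degeneracy conditions. For constant forces in a periodic landscape, we prove that these conditions hold for an open and dense set of potentials. In particular, a generic periodic potential in $n$ dimensions admits a nonzero force whose steady state contains none of its $n$ slowest modes. A model of weakly interacting particles shows that $n$ cannot be replaced by $n+1$.

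## Introduction

The time a system needs to equilibrate need not grow with its initial distance from equilibrium. Heating can outpace cooling between equidistant states [1], and in the Mpemba effect a hot sample overtakes a colder one [2]. For Markovian dynamics, Lu and Raz traced the latter effect to the amplitude of the slowest relaxation mode [3]. If this amplitude vanishes, the gain is exponential. Klich et al. called this the strong Mpemba effect and showed that the number of initial temperatures producing it has a robust parity [4]. It has been observed with a colloidal particle [5]; see [6] for a review.

Degünther and Seifert replaced the initial temperature by a force $f$ that drives a particle around a ring [7]. By comparing the limits $f\to\pm\infty$, they found that the slowest amplitude has a nontrivial zero unless certain coefficients vanish. They left higher dimensions and interacting particles open. Recent studies of two-dimensional landscapes concern thermal initial states [8,9], and a search in a discrete motor model found no force-induced effect [10].

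A landscape with several wells has several slow modes, so cancelling one of them may gain little. Several modes can be suppressed by designing the initial state with a unitary operation [11], a digital computation [12] or tuned pulses [13]. We know of no result that guarantees such a cancellation within a prescribed family of driven steady states. Counting parameters does not provide one, because equilibrium might be the only solution of $m$ equations in $m$ unknowns.

In this Letter, we prove that a second solution is enforced by parity. The sign argument of [7] is not available for $m\ge2$, since the steady state then has no single strong-driving limit. We instead approximate the amplitudes, uniformly in the driving, by bounded rational maps, whose real solutions come in even numbers. For constant forces, we then prove that the exceptional potentials are nowhere dense.

## Setup and theory

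The configuration space is a compact connected Riemannian manifold without boundary, with volume normalized to one. The main example is the torus $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$, which describes $N$ particles in a $d$-dimensional periodic cell with $n=Nd$. The smooth potential $V$ includes all interactions and has zero spatial mean. With the thermal energy and the diffusion constant set to one, the Fokker–Planck equation is

$$
\partial_tp=\nabla\cdot(\nabla p+p\nabla V-b_f\,p),\qquad b_f=\sum_{i=1}^m f_ib_i . \tag{1}
$$

We admit two types of driving.

- **(A)** The $b_i$ generate isometries, and $m$ is arbitrary. Examples are constant forces on a torus and torques on a sphere.
- **(B)** There is a single field $b_1$, which is smooth and divergence-free.

In both cases $\nabla\cdot b_f=0$.

The system is prepared in the unique steady state $p_f$, and the driving is switched off at $t=0$. Let $\rho\propto e^{-V}$ be the equilibrium density. The operator $\mathcal L=\Delta-\nabla V\cdot\nabla$ is self-adjoint for $\langle u,v\rangle=\int\rho uv$. It has orthonormal eigenfunctions $\mathcal Lu_j=-\lambda_ju_j$ with $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. The relaxation reads

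$$
p(t)=\rho\Big(1+\sum_{j\ge1}a_j(f)\,u_j\,e^{-\lambda_jt}\Big),\qquad a_j(f)=\int u_j\,p_f . \tag{2}
$$

Our $a_1$ is the amplitude called $a_2$ in [7]. We write $a=(a_1,\dots,a_m)$ and note that $a(0)=0$. Stationarity gives

$$
\lambda_ja_j(f)=\int p_f\,b_f\cdot\nabla u_j,\qquad 
\chi_{ji}\equiv\partial_{f_i}a_j(0)=\frac1{\lambda_j}\int\rho\,b_i\cdot\nabla u_j . \tag{3}
$$

We will use three conditions:

- **(C0)** $\lambda_m<\lambda_{m+1}$,
- **(C1)** $\det\chi\ne0$,
- **(C2)** $\liminf_{|f|\to\infty}|a(f)|>0$.

For one particle on a ring, (C1) and (C2) reduce to $a_1'(0)\neq0$ and $a_1(\pm\infty)\ne0$, which are also required in [7].

A zero $f_*\neq0$ of $a$ will be called a *strong Mpemba point of order $m$*. Under (C0) and (C1), it produces a true crossing of relaxation curves. First, $p_{f_*}\ne\rho$, since otherwise (3) would give $\chi f_*=0$. Every sufficiently weak driving $f\ne0$ therefore starts closer to equilibrium than $f_*$. It also has $a(f)\neq0$, so (2) yields

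$$
\|p_f(t)-\rho\|_1\ge c\,e^{-\lambda_mt},\qquad 
\|p_{f_*}(t)/\rho-1\|_{L^2(\rho)}\le C\,e^{-\lambda_{m+1}t} \tag{4}
$$

with $c>0$. The $L^2(\rho)$ distance bounds the $L^1$ distance from above. The relative entropy lies between half the squared $L^1$ distance and the squared $L^2(\rho)$ distance. Thus the strongly driven state overtakes the weakly driven one in all three measures.

Finally, we write the steady-state equation in operator form. Let $H$ be the space of $H^1$ functions with zero mean, with scalar product $(q,r)=\int\nabla q\cdot\nabla r$ and norm $\|\cdot\|$. Then $p_f=1+q_f$, where

$$
(1+A_f+K)\,q_f=-V,\qquad (A_fq,r)=-\int q\,b_f\cdot\nabla r,\qquad (Kq,r)=\int q\,\nabla V\cdot\nabla r. \tag{5}
$$

Both $A_f$ and $K$ are compact. The operator $A_f$ is linear in $f$ and skew-adjoint, so $\|(1+A_f)^{-1}\|\le1$.

## Perturbation theory

We begin with a small potential $V=\varepsilon\tilde V$ on $\mathbb T^n$ and an arbitrary constant force $f\in\mathbb R^n$, so that $m=n$. The operator $A_f$ multiplies $e^{ik\cdot x}$ by $ik\cdot f/|k|^2$. The Neumann series for (5) gives

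$$
p_f-\rho=\varepsilon\sum_{k\ne0}\frac{ik\cdot f}{|k|^2+ik\cdot f}\,\tilde V_k\,e^{ik\cdot x}+O(\varepsilon^2), \tag{6}
$$

where $\tilde V_k$ are the Fourier coefficients. Because $\|(1+A_f)^{-1}\|\le1$, the error and its first $f$-derivatives are $O(\varepsilon^2)$ in $H$ uniformly on $\mathbb R^n$.

Consider $n$ particles on a ring, each driven by its own force, with

$$
\tilde V=\sum_i(\cos x_i+\sin x_i-\cos2x_i)-\frac1n\sum_{i<j}\cos(x_i-x_j). \tag{7}
$$

For $\varepsilon=0$, the lowest nonzero rate equals one and has the eigenfunctions $\cos x_i$ and $\sin x_i$. The projection of $\nabla\tilde V\cdot\nabla$ on this level is $-1-T/2n$ on the cosines and $1-T/2n$ on the sines. Here $T$ is the matrix with zeros on the diagonal and ones elsewhere.

The cosine block has eigenvalues at most $-1/2$. The lowest eigenvalue of the sine block exceeds $1/2$, is simple, and belongs to $\sum_i\sin x_i$. By degenerate perturbation theory [14], the $n$ slowest modes span a space with basis $\cos x_i+O(\varepsilon)$, and $u_{n+1}\propto\sum_i\sin x_i+O(\varepsilon)$. The errors are $O(\varepsilon)$ in $C^1$. By (6), the overlaps of $p_f$ with these functions are

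$$
\frac\varepsilon2\,\frac{f_i(f_i+1)}{1+f_i^2}+O(\varepsilon^2)
\qquad\text{and}\qquad
\frac\varepsilon2\sum_i\frac{f_i(f_i-1)}{1+f_i^2}+O(\varepsilon^2). \tag{8}
$$

At leading order, the first $n$ overlaps vanish together exactly for $f\in\{0,-1\}^n$. These zeros are non-degenerate. Away from them, including at infinity, the vector of leading terms is bounded away from zero.

For small $\varepsilon$, conditions (C0)–(C2) therefore hold, and there are exactly $2^n-1$ strong Mpemba points of order $n$. At each of them, the last sum in (8) is close to the number of driven particles, which is positive. Hence no nonzero force cancels $n+1$ modes. Nothing changes if $V$ is perturbed by $O(\varepsilon^2)$ in $C^1$, so both statements hold on an open set of potentials.

## Beyond small potentials

We now show that the odd number of Mpemba points found above reflects a general law. The potential is arbitrary, and the driving is of type (A) or (B).

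*A bound uniform in the driving.* We claim that

$$
\sup_f\|(1+A_f+K)^{-1}\|<\infty . \tag{9}
$$

The proof uses a logarithmic test-function argument of the kind known for non-coercive elliptic equations [15]. By the Fredholm alternative, it suffices to exclude sequences $f_l$ and $q_l$ with $\|q_l\|=1$ and $s_l\equiv(1+A_{f_l}+K)q_l\to0$.

Along a subsequence, $q_l\to q$ in $L^2$. Let $G=\max|\nabla V|$. Pairing $s_l$ with $q_l$ gives $1\le\|s_l\|+G\|q_l\|_2$, so $q\ne0$.

Next, pair $s_l$ with $\theta(q_l)$ minus its mean, where $\theta'(y)=(\delta+|y|)^{-2}$ and $\delta>0$. The driving term is the integral of a divergence and drops out. The Cauchy–Schwarz inequality then gives

$$
\Big\|\frac{\nabla q_l}{\delta+|q_l|}\Big\|_2\le G+\frac{\|s_l\|}{\delta}.
$$

In the limit, $\ell_\delta=\ln(1+\max(q,0)/\delta)$ satisfies $\|\nabla\ell_\delta\|_2\le G$. By the Poincaré inequality, its variance is bounded independently of $\delta$. However, $q$ is nonzero with zero mean. Thus $\ell_\delta$ vanishes on one fixed set of positive volume and diverges on another as $\delta\to0$. This contradiction proves (9).

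It follows that $a$ is bounded and smooth, and that $p_f$ depends continuously on $V\in C^1$, uniformly in $f$. Under (C0), the span of $u_1,\dots,u_m$ is also continuous in $V$. The potentials satisfying (C0)–(C2) therefore form an open set in the $C^1$ topology.

*Rational approximation.* There are orthogonal projections $P_M$ of finite rank that commute with every $A_f$ and converge strongly to the identity. For type (A), $A_f=(-\Delta)^{-1}b_f\cdot\nabla$ commutes with $\Delta$, and we project on sums of Laplace eigenspaces. For type (B), we use the spectral decomposition of the single compact skew-adjoint operator.

Since $K$ is compact, $P_MKP_M\to K$ in norm. By (9), for large $M$ the function

$$
q_f^M=-(1+A_f+P_MKP_M)^{-1}P_MV
$$

exists for all real $f$, and $q_f^M\to q_f$ uniformly in $f$. It solves a linear system on the finite-dimensional range of $P_M$, with coefficients affine in $f$. By Cramer's rule, $a$ is therefore a uniform limit of bounded rational maps $R:\mathbb R^m\to\mathbb R^m$ whose denominators have no real zeros.

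*Parity.* For such a map and almost every $y\in\mathbb R^m$, the equation $R(f)=y$ has an even number of real solutions.

If the Jacobian determinant of $R$ vanishes identically, Sard's theorem shows that this number is almost always zero. Otherwise, we use the following fact about dominant rational maps $\mathbb C^m\to\mathbb C^m$ [16, Prop. 7.16]. There are an integer $D$ and a nonzero polynomial $\Gamma$ such that $R(f)=y$ has exactly $D$ complex solutions whenever $\Gamma(y)\ne0$.

For real $y$, the non-real solutions form conjugate pairs. The number of real solutions thus has the parity of $D$. Since $R$ is bounded on $\mathbb R^m$, we can choose a real $y$ with $\Gamma(y)\ne0$ and no real solution. Hence $D$ is even. The real zeros of $\Gamma$ form a null set, which proves the assertion.

*Counting zeros.* Assume (C2). There are $\delta>0$ and an open ball $B$ around the origin such that $|a|\ge2\delta$ outside $B$. Choose $R$ with $\sup|R-a|<\delta$. For $|y|<\delta$, every real solution of $R(f)=y$ lies in $B$, and homotopy invariance of the Brouwer degree gives

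$$
\deg(a,B,0)=\deg(R,B,0)=\deg(R,B,y). \tag{10}
$$

Take a regular value $y$ with an even number of preimages. The right-hand side is then a sum of an even number of signs, so the degree is even. Under (C1), the equilibrium zero $f=0$ contributes $\pm1$, and the rest of $B$ carries an odd degree. We have proved our first main result.

> **Result 1.** Let $V$ be any smooth potential and let the driving be of type (A) or (B). If (C1) and (C2) hold, there is an $f_*\ne0$ with
> $$a_1(f_*)=\dots=a_m(f_*)=0.$$
> If all zeros of $a$ are non-degenerate, the number of such $f_*$ is odd.

The proof applies to any $m$ modes. For identical particles that are driven identically, one may take the $m$ slowest permutation-symmetric modes, since only symmetric modes are excited. If (C2) fails, there are arbitrarily strong drivings that make all $m$ amplitudes arbitrarily small.

Some restriction on the driving is necessary. For the compressible field $b_1=\nabla u_1$, one has $p_f\propto\rho e^{fu_1}$, and $a_1(f)$ is strictly increasing.

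## Generic potentials

It remains to decide whether (C0)–(C2) are typical. We work on $\mathbb T^n$ with constant forces from an arbitrary fixed subspace $F\subset\mathbb R^n$ of dimension $m\ge1$. The difficulty lies in (C2), which involves infinitely many families of limiting states.

*Strong-driving limits.* For a subspace $E\subset\mathbb R^n$ spanned by integer vectors, let $V_E$ be the part of $V$ with wave vectors in $E$. We call a function with only such wave vectors an $E$-function.

Let $f_l\in F$ with $|f_l|\to\infty$. By (9) and a diagonal argument, we can pass to a subsequence with two properties. First, $p_{f_l}\to p$ in $L^2$. Second, for each $k\in\mathbb Z^n$, either $k\cdot f_l$ converges or $|k\cdot f_l|\to\infty$.

The wave vectors of the first kind are the integer points of a subspace $E$. The orthogonal projections of $f_l$ on $E$ converge to some $g$, which lies in the projection $F_E$ of $F$ on $E$. Since $f_l$ is unbounded,

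$$
F\cap E^\perp\ne\{0\},\qquad \dim F_E\le m-1. \tag{11}
$$

Now take the limit in the Fourier form of the steady-state equation,

$$
(|k|^2+ik\cdot f)\,(p_f)_k=ik\cdot(p_f\nabla V)_k .
$$

The coefficients with $k\notin E$ vanish. The others solve the same equation with potential $V_E$ and force $g$. Thus $p$ is the steady state $p[V_E,g]$ of this averaged problem. Limits under large incompressible drifts have been studied more generally in [17].

For example, consider particles on a ring with one-body potentials, a translation-invariant interaction $V_{\rm int}$ and a common force. Both limits $f\to\pm\infty$ are proportional to $e^{-V_{\rm int}}$, and (C2) becomes $\int u_1e^{-V_{\rm int}}\ne0$.

In general, (C2) can fail only if

$$
\bar a_j(V,g)\equiv\int u_j[V]\,p[V_E,g]=0,\qquad j=1,\dots,m, \tag{12}
$$

for some $g\in F_E$ and one of the countably many $E$ obeying (11).

*A counting principle.* Let $X$ be the Hilbert space of real zero-mean potentials with $\sum_ke^{2|k|}|V_k|^2<\infty$. It embeds continuously and densely in the smooth zero-mean potentials. Its elements are real analytic, and by elliptic regularity so are the associated eigenfunctions and steady states.

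We use the following consequence of the Sard–Smale theorem [18].

> Let $Y$ be a finite-dimensional manifold and $Z\subset X\times Y$. Suppose that, near each of its points, $Z$ lies in the zero set of a smooth map to $\mathbb R^\kappa$ with surjective derivative, where $\kappa>\dim Y$. Then the projection of $Z$ on $X$ is meagre.

Indeed, on each such zero set the projection is a Fredholm map of negative index, so all its values are critical. Meagre sets have dense complements.

*Conditions (C0) and (C1).* Let $X_1\subset X$ be the open set of potentials for which

- $\lambda_1<\dots<\lambda_{m+1}$,
- $\det\chi\ne0$,
- $\nabla u_1,\dots,\nabla u_m$ are linearly independent at some point.

We show that $X_1$ is dense. The argument combines the codimension of eigenvalue crossings [19] with analytic continuation, as in [20].

Near a potential with a multiple eigenvalue, the corresponding cluster of rates consists of the eigenvalues of a symmetric matrix $\Lambda(V)$ that is smooth in $V$. Its derivative in the direction $W$ is

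$$
\delta\Lambda_{\alpha\beta}=\tfrac12\int\rho\,\nabla W\cdot\nabla(u_\alpha u_\beta).
$$

For $\alpha\ne\beta$, the functionals $\delta\Lambda_{\alpha\alpha}-\delta\Lambda_{\beta\beta}$ and $\delta\Lambda_{\alpha\beta}$ are independent. Otherwise, a nontrivial combination of $u_\alpha^2-u_\beta^2$ and $u_\alpha u_\beta$ would be constant, and hence zero by orthonormality. Such a combination is a product of two nonzero analytic functions, so this is impossible.

Keeping the cluster degenerate thus imposes at least two independent equations. Given $V^0,V^1\in X$, apply the counting principle with $Y=\mathbb R$ and $\kappa=2$ to each of the countably many possible clusters. It provides arbitrarily small $U\in X$ such that $\lambda_1<\dots<\lambda_{m+1}$ along the whole segment

$$
U+(1-s)V^0+sV^1,\qquad 0\le s\le1.
$$

Choose $m$ coordinates on which $F$ projects bijectively. Let $V^0$ be the small potential (7) for $m$ particles, written in these coordinates. The first-order rate shifts in the other coordinates vanish, so the slow space again has the basis $\cos x_i+O(\varepsilon)$. By (8), $\det\chi\ne0$. The gradients of the slow modes are independent at $x_0=(\pi/2,\dots,\pi/2)$. Both properties survive a small shift $U$.

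Along the segment, $\det\chi$ and the Gram determinant of the gradients at $x_0$ are analytic in $s$ [14] and nonzero at $s=0$. They are therefore nonzero for values of $s$ arbitrarily close to one. Since $V^1$ is arbitrary, $X_1$ is dense.

*Condition (C2).* Fix $E$ obeying (11). We show that the potentials in $X_1$ admitting a solution of (12) form a meagre set. Following the infinite-rank strategy of Henry [21], we reduce this to one claim.

> Suppose that (12) holds at $(V,g)$ with $V\in X_1$. Let $c\in\mathbb R^m$ be a unit vector for which $\Psi=\sum_jc_j\bar a_j$ has vanishing first derivative in $V$. Then the second derivative of $\Psi$ in $V$ has infinite rank.

To see that the claim suffices, split the solutions of (12) into two classes. Where $\partial_V\bar a$ is surjective, the counting principle applies with $Y=F_E$ and $\kappa=m$. At any other solution, a vector $c$ as in the claim exists. We can then select $2m$ components of the equation $\partial_V\Psi=0$ with independent derivatives. The principle applies with $Y=F_E\times S^{m-1}$ and $\kappa=2m$.

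To prove the claim, write $p=p[V_E,g]$. Let

$$
\mathcal G=\Delta+(g-\nabla V_E)\cdot\nabla,\qquad J=(g-\nabla V_E)p-\nabla p
$$

be the generator and the steady current of the averaged problem. By (12), there are analytic functions $v_j$ with $\langle v_j,u_j\rangle=0$, and an $E$-function $\phi$, such that

$$
(\mathcal L+\lambda_j)v_j=p/\rho,\qquad \mathcal G\phi=-\sum_jc_j(u_j)_E . \tag{13}
$$

Replace $V$ by $V+\tau W$, and let primes and double primes denote the coefficients of $\tau$ and $\tau^2$. The eigenvalue equation gives

$$
\begin{aligned}
(\mathcal L+\lambda_j)u_j'&=\nabla W\cdot\nabla u_j-\lambda_j'u_j,\\
(\mathcal L+\lambda_j)u_j''&=\nabla W\cdot\nabla u_j'-\lambda_j'u_j'-\lambda_j''u_j .
\end{aligned}
$$

The perturbed steady state satisfies $\int p_\tau\mathcal Gr=\tau\int p_\tau\nabla W_E\cdot\nabla r$ for every smooth $r$. Apply this to $\phi$ and to the zero-mean solution $\omega$ of

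$$
\mathcal G\omega=\nabla W_E\cdot\nabla\phi-\int p\,\nabla W_E\cdot\nabla\phi .
$$

Together with (13), this yields

$$
\Psi'=\sum_jc_j\int\rho v_j\nabla W\cdot\nabla u_j-\int p\,\nabla W\cdot\nabla\phi, \tag{14}
$$

$$
\Psi''=\sum_jc_j\Big[\int\rho v_j\nabla W\cdot\nabla u_j'-\lambda_j'\langle v_j,u_j'\rangle+\int u_j'p'\Big]-\int p\,\nabla W_E\cdot\nabla\omega . \tag{15}
$$

In (14), we have replaced $W_E$ by $W$, which is allowed because $p$ and $\phi$ are $E$-functions. The hypothesis $\Psi'=0$ for all $W$ means

$$
\nabla\cdot\Big(\rho\sum_jc_jv_j\nabla u_j\Big)=\nabla\cdot(p\nabla\phi)\equiv2\sigma . \tag{16}
$$

Each gradient term in (15) has the form $I=\int z\,\nabla W\cdot\nabla w$, with $W_E$ in place of $W$ in the last one. Here

$$
(\Delta+\beta\cdot\nabla+\lambda)w=\nabla W\cdot\nabla u-\xi,
$$

the functions $z,\beta,u$ are smooth, and $\xi$ is a fixed smooth function times an $L^2$-continuous functional of $W$. Since $\nabla W\cdot\nabla u=\nabla\cdot(W\nabla u)-W\Delta u$, the map $W\mapsto w$ is bounded from $L^2$ to $H^1$. Integration by parts gives

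$$
I=\tfrac12\int W^2\,\nabla\cdot(z\nabla u)-\int W(\nabla z-\beta z)\cdot\nabla w+\int Wz(\lambda w+\xi). \tag{17}
$$

Elliptic regularity for $\mathcal G^\dagger p'=-\nabla\cdot(p\nabla W_E)$ also gives $\|p'\|_2\le C\|W\|_2$. Thus $\Psi''$ is a bounded quadratic form on $L^2$.

Suppose that its rank is finite. It then tends to zero along every weakly null sequence in $L^2$. We take

$$
W=\eta(x)\cos(l\,k\cdot x),\qquad l\to\infty,
$$

with a trigonometric polynomial $\eta$ and a nonzero integer vector $k$, and put $e=k/|k|$.

By compact embedding, $w\to0$ in $L^2$ and $\Delta w-\nabla\cdot(W\nabla u)\to0$ in $H^{-1}$. The Fourier weight of $W\nabla u$ concentrates near $\pm lk$, so $\nabla w=e\,(e\cdot\nabla u)W+o(1)$ in $L^2$. Equation (17) becomes

$$
I\to\tfrac12\int\eta^2\Big[\tfrac12\nabla\cdot(z\nabla u)-(e\cdot\nabla u)\,e\cdot(\nabla z-\beta z)\Big]. \tag{18}
$$

The vector $\nabla z-\beta z$ equals $\rho\nabla v_j$ for the terms inside the sum in (15), and $-J$ for the last term. The remaining terms of (15) tend to zero because $u_j'\to0$ in $L^2$.

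First take $k\notin E$, so that $W_E=0$ for large $l$. Since $\eta$ is arbitrary, (16) and (18) give

$$
\rho\sum_jc_j(e\cdot\nabla u_j)(e\cdot\nabla v_j)=\sigma . \tag{19}
$$

These directions are dense, so (19) holds for all unit vectors $e$.

Next take $k\in E$ and let $\eta$ be an $E$-function, so that $W_E=W$. By (19), only the last term of (15) contributes to the limit. We obtain

$$
\sigma=-(e\cdot\nabla\phi)(e\cdot J)\qquad\text{for all unit vectors }e\in E. \tag{20}
$$

In every case, $\sigma$ vanishes identically.

- If $\dim E=0$, then $\phi$ is constant, and (16) gives $\sigma=0$.
- If $\dim E\ge2$, choose $e\in E$ perpendicular to $\nabla\phi$ at each point in (20).
- If $\dim E=1$, then $\zeta=p\,e\cdot\nabla\phi$ obeys the linear ordinary differential equation $e\cdot\nabla\zeta=2\sigma=-2(e\cdot J/p)\zeta$. Since $\phi$ is periodic, $\zeta$ has a zero, and hence $\zeta\equiv0$.

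Because $V\in X_1$, we can complete $u_1,\dots,u_m$ to coordinates $y_1,\dots,y_n$ on a small box. Put $\gamma_j=c_jv_j$ for $j\le m$ and $\gamma_j=0$ for $j>m$. Equation (19) with $\sigma=0$ states that

$$
\frac{\partial\gamma_j}{\partial y_i}+\frac{\partial\gamma_i}{\partial y_j}=0\qquad\text{for all }i,j .
$$

This is the equation for an infinitesimal rigid motion. Its solutions are affine, and it shows that $\gamma_j$ does not depend on $y_i$ for $i>m$.

For an index with $c_j\ne0$, the function $v_j$ is therefore a combination of $1,u_1,\dots,u_m$ on the box. By analyticity, this holds everywhere. By (13), $p/\rho$ is such a combination as well. Equation (12) and normalization now force $p=\rho$.

Thus $V$ is an $E$-function. It is constant along a nonzero force $f\in F\cap E^\perp$, and (3) gives $\chi f=0$. This contradicts $V\in X_1$ and proves the claim.

Removing the countably many meagre sets from $X_1$ leaves a dense set of potentials that satisfy (C0)–(C2). These conditions are open, so we arrive at our second main result.

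> **Result 2.** Let $F$ be any $m$-dimensional space of constant forces on $\mathbb T^n$, with $1\le m\le n$. There is a set of smooth potentials, open in the $C^1$ topology and dense in the $C^\infty$ topology, on which (C0)–(C2) hold. For each of these potentials, some nonzero $f_*\in F$ cancels the $m$ slowest modes. Its steady state relaxes with a rate of at least $\lambda_{m+1}>\lambda_m$ and overtakes every sufficiently weakly driven nonequilibrium state, as in (4).

For $m=1$, the strong isothermal Mpemba effect is thus generic along every prescribed line of forces in every dimension. For $F=\mathbb R^n$, a single constant force cancels $n$ modes. The open set of potentials around (7) shows that this number cannot be increased for generic potentials.

## Conclusion

We have extended the strong isothermal Mpemba effect from one mode on a ring to $m$ modes in any dimension, including interacting particles. Under two explicit conditions, parity prevents equilibrium from being the only steady state without slow modes. For constant forces, these conditions hold for an open and dense set of potentials.

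The gain can be very large. If a Morse potential with $m+1$ minima is scaled up, exactly $m$ nonzero rates become exponentially small, while the others stay bounded away from zero [22]. A Mpemba point of order $m$ then removes every activated time scale. For a generic periodic landscape in the plane with three deep wells per cell, a suitable constant force thus prepares a state that equilibrates on the time scale of motion within a well. This case seems a natural candidate for a colloidal experiment.

The density statement in Result 2 refers to all potentials on the torus. Within the narrower class of pair interactions, Result 1 applies, but its conditions have to be checked, as we did for (7). Our approximation argument also does not cover several arbitrary incompressible flows acting together. That case, inertial dynamics and discrete networks remain open.
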